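\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathfrak A}
\newcommand{\U}{\mathfrak U}
\newcommand{\V}{\mathfrak V}
\newcommand{\W}{\mathfrak W}
\newcommand{\X}{\mathfrak X}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\cof}{\operatorname{cof}}

\begin{document}

\title[Explicit limit varieties of groups]{A continuum of explicit limit varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every odd prime $r$ and every uniformly recurrent binary sequence $\omega$ we attach an explicit countable group $G_\omega=C_r\wr K_\omega$. We prove that $G_\omega$ generates a limit variety, and we write down a basis of its identities. These varieties are locally finite and soluble, of exponent dividing $8r$, and continuum many of them are distinct. The proof encodes oriented graphs in finite $2$-groups and establishes a well-quasi-order on irreducible linear groups. We also construct, for every prime $p$, a non-finitely based variety of abelian-by-nilpotent $p$-groups of derived length three. Hence three is the least derived length of a limit variety.
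\end{abstract}

\maketitle

\section{Introduction}

A \emph{limit variety} of groups has no finite basis of identities, although each of its proper subvarieties has one. A variety is called \emph{Specht} when it and all its subvarieties are finitely based. Zorn's lemma gives a limit subvariety inside any non-finitely based variety, but does not identify it. Ol'shanskii asked for a limit variety given explicitly, by identities or by a generating group, and whether there are only countably many limit varieties \cite[Problem 4.46]{Kourovka}.

Newman \cite{Newman} proved that there are infinitely many. Kozhevnikov \cite{Koz} obtained a continuum among periodic varieties of large odd exponent. Both proofs are non-constructive. Gao and Zhou \cite{GZ} found the first explicit example, of exponent eight, and Gao and Ren \cite{GR} then found one of exponent $p^2$ for each odd prime $p$. The known explicit examples thus form a countable list, with one member for each prime.

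We construct continuum many limit varieties, each given both by a generating group and by a basis of identities. They are locally finite and soluble of derived length at most four, and they can all be taken of exponent dividing $24$. As far as we know, even the existence of uncountably many locally finite or soluble limit varieties is new.

We also find the least derived length of a limit variety. Metabelian varieties are finitely based, by Cohen's theorem \cite{Cohen}. We give, for every prime $p$, an explicit non-finitely based variety of abelian-by-nilpotent $p$-groups of derived length three. We know of no earlier non-finitely based variety that is abelian-by-nilpotent or of derived length three. The limit subvarieties of these last examples come from Zorn's lemma, and we have not identified one explicitly. Both results are stated in full in Section~\ref{sec:main}.

The main construction stores an oriented graph in a $2$-group, with the vertices represented by elements of order eight. A module of odd characteristic then turns the exclusion of an induced subgraph into a group identity. Several ingredients have earlier sources. Coprime extensions were used in this way by Higman \cite{Higman} and Ol'shanskii \cite{Olsh}, and fourth powers underlie the examples of Bryant \cite{Bryant} and Kleiman \cite{Kleiman}. The word $w_4$ below is modelled on a relation of Gupta \cite{Gupta}. Atkinson \cite{Atkinson} deduced finite bases from a well-quasi-order on forms; we use the restriction theorem of Blatter, Draisma and Rupniewski \cite{BDR}. Uniformly recurrent words are a known source of minimal hereditary classes of graphs \cite{PZ}. The example of derived length three was suggested by Ganapathy's non-noetherian $\mathrm{GL}$-algebras \cite{Gan1,Gan2}, the first of which also uses cycle monomials.

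Section~\ref{sec:groups} defines the groups and Section~\ref{sec:laws} the identities. Section~\ref{sec:ambient} shows that certain ambient varieties $\U_k$ are Specht, and Section~\ref{sec:proper} places every proper subvariety in one of them. Section~\ref{sec:nfb} contains the two proofs of non-finite basability.

\section{The groups and their quadratic forms}\label{sec:groups}

We use left-normed commutators, $[x,y]=x^{-1}y^{-1}xy$, and right modules. The subgroup generated by the squares of $K$ is $K^2$. We write $\A_n$ for the variety of abelian groups of exponent dividing $n$, and $\mathfrak N_c$ for that of groups of class at most $c$. An odd prime $r$ is fixed throughout.

The letter $\Delta$ denotes an augmentation ideal over $\F$. For a finite elementary abelian $2$-group $A$, put $S=\F[A]$ and $\sigma_A=\sum_{g\in A}g$. The ring $S$ is local and self-injective, and every nonzero ideal contains $\sigma_A$.

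\subsection{A variety of $2$-groups}
Let $\W$ be the variety defined by the words
\begin{gather*}
w_1=x^8,\qquad w_2=[x^4,y],\qquad w_3=[x^2,y^2,z],\\
w_4=[[x_1,x_2]^y,[x_3,x_4]]\,[[x_1,x_3]^y,[x_2,x_4]]\,[[x_1,x_4]^y,[x_2,x_3]].
\end{gather*}
For $K\in\W$ the subgroup $Z_K=(K^2)^2$ is generated by the elements $x^4$ and $[x^2,y^2]$, so it is central and elementary abelian. Hence $\W$ is locally finite and has derived length at most three. Krasilnikov \cite{K90} proved that every group with nilpotent derived subgroup has a finite basis of identities. Therefore $\W$ is Specht.

Call $K\in\W$ \emph{thin} if $|Z_K|\le2$. We then regard $Z_K$ as a subgroup of $\F$ and define $\F$-valued functions
\[
f(x)=x^4,\qquad \rho(x,y)=x^4[x^2,[x,y]].
\]
A \emph{form} of $K$ is a function $\Psi:K\times K\to\F$ that factors through $K/K^2$ in both arguments, is a homomorphism in the first, and satisfies
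\[
\Psi(x,x)=f(x),\qquad \Psi(x,y)+\Psi(x,xy)=\rho(x,y).
\]
No linearity is required in the second argument. If $K^2\le N\le K$ and $N^2\le Z_K$, then $\bar N=N/Z_K$ is an $\F[K/N]$-module. It carries the invariant quadratic form $q(v)=v^2$, with polar form $B(v,w)=[v,w]$.

More generally, let $Q$ be an invariant quadratic form on an $\F[A]$-module $T$, with polar form $B$. The function $B(vg,v)$ is additive in $v$ and vanishes for $v\in T\Delta$. For $x=av$ and $y=bw$ in $A\ltimes T$, put $\Psi_Q(x,y)=B(vb,v)$. We have
\begin{equation}\label{sq}
x^2=v(1+a),\qquad [x,y]=v(1+b)+w(1+a).
\end{equation}
Since $(1+a)^2=0$, it follows that
\begin{equation}\label{four}
\begin{gathered}
Q(x^2)=\Psi_Q(x,x),\\
B(x^2g,[x,y])=\Psi_Q(x,g)+\Psi_Q(x,gx)+\Psi_Q(x,gy)+\Psi_Q(x,gxy).
\end{gathered}
\end{equation}
When $A$ is finite we also use the symmetric $S$-bilinear form
\[
h(v,w)=\sum_{g\in A}B(vg,w)g.
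\]

Let $F$ be free on $x_1,\dots,x_n$, and let $\pi:F\to A$ be an epimorphism with kernel $L$. Take $T=\bigoplus_i t_iS$. The Magnus map $F\to A\ltimes T$ sends $x_i$ to $\pi(x_i)t_i$; write it as $w\mapsto\pi(w)\,\partial w$. Then $\partial w=0$ exactly when $w\in L^2$, and $\partial$ identifies $L/L^2$ with
\[
V=\ker\bigl(T\to S,\ t_i\mapsto1+\pi(x_i)\bigr).
\]
We regard $\Psi_Q$ as a function on $F\times F$ through this map.

\begin{lemma}\label{extend}
Take $L=F^2$. Let $K\in\W$ be thin and let $\alpha:F\to K$ be a homomorphism. Then $q\alpha=Q\partial$ on $F^2$ for some invariant quadratic form $Q$ on $T$. If $\Psi$ is a form of $K$, then $Q$ can be chosen with $\Psi_Q(x,y)=\Psi(\alpha x,\alpha y)$. In particular, every form of $K$ satisfies the second formula in \eqref{four}.
\end{lemma}
\begin{proof}
Put $u_i=1+\pi(x_i)$, so that $S=\F[u_1,\dots,u_n]/(u_i^2)$. The module $V\subseteq T\Delta$ is generated by $s_i=t_iu_i$ and $c_{ij}=t_iu_j+t_ju_i$. Regard $q\alpha$ as a quadratic form on $V$, with associated forms $B$ and $h$. By \eqref{sq} we have $x^2(1+g)=[x,g](1+x)$ and $x^2(1+x)=0$, whence $B(x^2g,x^2)=0$. Squares span $V$, so $h(v,v)=0$ for all $v$. The identity $w_4=1$ shows that $h$ kills every tensor
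\[
\gamma_{ijkl}=c_{il}\otimes c_{jk}+c_{jl}\otimes c_{ik}+c_{kl}\otimes c_{ij}.
\]

We claim that $h$ kills the kernel of $\Sym^2_SV\to\Sym^2_ST$. Give all $u_i$ and $t_i$ degree one. The source starts in degree four, where it is spanned by products of two generators. Sort these by multidegree, using distinct indices. The products $s_is_j$ and $s_ic_{ij}$ have nonzero images. The images of $s_ic_{jk}$ and $c_{ij}c_{ik}$ are independent. The three products on four indices have distinct nonzero images with sum zero. So the kernel in degree four is spanned by the $s_i^2$, $c_{ij}^2$ and $\gamma_{ijkl}$, all of which $h$ kills.

Now let $\xi\in V\otimes_SV$ have degree at least five and map to zero in $\Sym^2_ST$. Its image in $T\otimes_ST$ is alternating and lies in $V\otimes_ST$. It is therefore a $2$-cycle in the Koszul complex $(\bigwedge T,d)$ of $u_1,\dots,u_n$. The homology of this complex is the exterior algebra on the $s_i$, so $H_2$ lies in degree four. Thus the image of $\xi$ is an $S$-combination of elements $u_l\,d(t_i\wedge t_j\wedge t_k)$. Direct expansion shows that these are the images of the $\gamma_{ijkl}$. The kernel of $V\otimes_SV\to T\otimes_ST$ is $\Tor_1^S(V,\Delta)=\Tor_4^S(\F,\F)$. It lies in degree four, because the minimal resolution of $\F$ is linear. So $\xi$ is a combination of the $\gamma_{ijkl}$, and the claim follows.

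By self-injectivity, $h$ extends to a symmetric $S$-bilinear form on $T$. Adding $\sigma_A$ to $h(t_i,t_i)$ does not change $h$ on $V$, so we may assume that $h(t_i,t_i)$ has coefficient zero at $1$. The coefficient of $1$ in $h$ is then the polar form of an invariant quadratic form $Q$ vanishing on the basis $\{t_ig\}$. The function $q\alpha+Q$ is additive and invariant on $V$. Hence its value $\kappa(x)$ at $x^2$ is a quadratic form on $A$.

For a bilinear form $b$ on $A$, let $Q_b$ vanish on the basis $\{t_ig\}$ and have polar values $\delta_{ij}\,b(x_i,gg')$ on the pairs $(t_ig,t_jg')$. Then $\Psi_{Q_b}=b$, and the polar form vanishes on $T\Delta\times T\Delta$. So $Q_b$ is additive on $V$, and $Q_b(x^2)=b(x,x)$. Choose $b$ with $b(x,x)=\kappa(x)$ and replace $Q$ by $Q+Q_b$. This proves the first assertion.

Given $\Psi$, put $b(x,y)=\Psi(\alpha x,\alpha y)+\Psi_Q(x,y)$. By \eqref{four}, $b(x,x)=0$ and $b(x,y)=b(x,xy)$. Hence $b(x,y)+b(y,x)=b(xy,xy)=0$, so $b$ is bilinear and alternating. Then $Q_b$ vanishes on $V$, and $Q+Q_b$ is the required form.
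\end{proof}

\subsection{The generating groups}
By a \emph{digraph} we mean a directed graph without loops or pairs of opposite arcs. Let $D$ be a nonempty digraph with vertex set $E$ and all degrees finite. Let $A_D$ be the elementary abelian $2$-group with basis $E$. For $e\in E$, define a homomorphism $\psi_e:A_D\to\F$ on vertices by
\[
\psi_e(d)=1\quad\Longleftrightarrow\quad d=e\ \text{ or }\ d\to e.
\]

Let $N_D$ be generated by a central involution $z$ and involutions $v_{e,a}$, for $e\in E$ and $a\in A_D$, where $[v_{e,a},v_{e,ae}]=z$ and all other pairs commute. It is a central product of dihedral groups of order eight. The group $A_D$ acts by $v_{e,a}^b=v_{e,ab}$. Let $\epsilon_e:N_D\to\F$ count the generators with first index $e$. Put
\begin{equation}\label{KD}
\begin{gathered}
K_D=\{an\in A_D\ltimes N_D:\ \epsilon_e(n)=\psi_e(a)\text{ for all }e\in E\},\\
G_D=C_r\wr K_D=\mathbb F_r[K_D]\rtimes K_D.
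\end{gathered}
\end{equation}
The projection $x\mapsto\bar x$ maps $K_D$ onto $A_D$.

\begin{lemma}\label{KDform}
The group $K_D$ is a thin member of $\W$. It has the form $\Psi_D$ given by $\Psi_D(x,y)=\psi_{\bar y}(\bar x)$ if $\bar y\in E$, and $\Psi_D(x,y)=0$ otherwise.
\end{lemma}
\begin{proof}
We have $Z_{K_D}\le\langle z\rangle$, which gives $w_1=w_2=w_3=1$. Write $x_i=a_in_i$ and expand $w_4$ in $N_D/\langle z\rangle$ by \eqref{sq}. Each of the six terms $B(n_i(1+a_k)(1+a_l)\bar y,n_j)$ occurs twice, so $w_4=1$. Finally, $B(ng,n)$ equals $\epsilon_g(n)$ for $g\in E$ and is zero otherwise: both sides are additive in $n$, and they agree on generators. Now apply \eqref{four}.
\end{proof}

A sequence $\omega:\mathbb Z\to\{0,1\}$ is \emph{uniformly recurrent} if each of its finite blocks occurs in every sufficiently long block. Fix such an $\omega$. Let $P_\omega$ be the path with vertices $e_i$, $i\in\mathbb Z$, which has the arc $e_i\to e_{i+1}$ if $\omega(i)=1$ and the arc $e_{i+1}\to e_i$ otherwise. We write $K_\omega$ and $G_\omega$ for the groups \eqref{KD} with $D=P_\omega$.

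\section{The associated identities}\label{sec:laws}

For a thin group $K$ define
\[
\Psi_K(x,y)=f(y)\Bigl(f(x)\rho(x,y)+\bigl(1+f(x)\bigr)\bigl(1+\rho(xy,y)\bigr)\Bigr).
\]
Call $K$ \emph{graphic} if $\Psi=\Psi_K$ satisfies two conditions:
\begin{itemize}
\item[(G1)] $\Psi$ is a form of $K$;
\item[(G2)] if $\Psi(e,ew)=\Psi(ew,e)=1$, then $\Psi(w,x)=0$, $\Psi(x,yw)=\Psi(x,y)$ and $[w^2,x]=1$ for all $x,y\in K$.
\end{itemize}

Let $K$ be graphic. If $f=0$, then $\Psi=0$, and we put $N=K^2$. Otherwise let $N\ge K^2$ be the subgroup of all $w$ with $\Psi(w,x)=0$ and $\Psi(x,yw)=\Psi(x,y)$ for all $x,y$. In both cases $\Psi$ and $f$ descend to $A_K=K/N$. Put $E=\{e\in A_K:f(e)=1\}$, and note that $\Psi(\cdot,g)=0$ for $g\notin E$. Define $D(K)$ on the vertex set $E$ by drawing $d\to e$ when $d\ne e$ and $\Psi(d,e)=1$. By (G2) this is a digraph.

If $K$ is finite and $D(K)$ is acyclic, the matrix $(\Psi(d,e))_{d,e\in E}$ is unitriangular in a suitable order. Then $E$ is independent, the functionals $\Psi(\cdot,e)$ are independent, and
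\begin{equation}\label{split}
A_K=\langle E\rangle\times\bigcap_{e\in E}\ker\Psi(\cdot,e).
\end{equation}

For $K=K_D$ we have $\Psi_K=\Psi_D$. Indeed, if $f(x)=f(y)=1$, then $\overline{xy}$ is not a vertex, so $\rho(x,y)=\Psi_D(x,y)$. If $f(x)=0$ and $f(y)=1$, then $\rho(xy,y)=\Psi_D(xy,y)=\Psi_D(x,y)+1$. The hypothesis of (G2) forces $\bar w=1$. Thus $K_D$ is graphic and $D(K_D)=D$.

By a \emph{linear group} we mean a pair $(K,M)$, where $K\in\W$ is finite and $M$ is a faithful irreducible $\mathbb F_r[K]$-module. The centre of $K$ is then cyclic, so $K$ is thin and $Z_K$ acts by scalars $\pm1$. We say that $(K,M)$ lies in a variety if $M\rtimes K$ does. We write $(K,M)\preceq(K',M')$ if $M\rtimes K$ is a section of $M'\rtimes K'$.

\begin{lemma}\label{generate}
Every subvariety of $\A_r\W$ is generated by its intersection with $\W$ together with its linear groups.
\end{lemma}
\begin{proof}
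The variety is locally finite. By the theorems of Schur--Zassenhaus and Maschke, a finite member has the shape $(\bigoplus M_i)\rtimes K$ with $K\in\W$ and the $M_i$ irreducible. It is a subdirect product of $K$ and the groups $M_i\rtimes(K/C_K(M_i))$.
\end{proof}

\begin{lemma}\label{layer}
In a graphic linear group, $N^2\le Z_K$, and $B(vg,v)=0$ for all $v\in\bar N$ and $g\in K$.
\end{lemma}
\begin{proof}
The first assertion is clear if $f=0$. Otherwise $Z_K\ne1$. For $w\in N$, condition (G2) shows that $w^2$ is central, and $f(w)=0$. As the centre is cyclic, $w^2\in Z_K$. Next, $(gv)^2=g^2v^gv$ and $B(g^2,v(1+g))=0$, so $f(gv)=f(g)+B(vg,v)$. But $f$ is constant on cosets of $N$.
\end{proof}

We now pass to identities. In a member of $\A_r\W$ the eighth powers lie in an abelian normal subgroup, so they can be raised to group-ring exponents. Let $c_1,\dots,c_k$ be words in $(F^2)^2$, let $v$ be any word, and let $\varepsilon_i=\pm1$. With a new variable $y$, consider
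\begin{equation}\label{tests}
(y^8)^{\prod_i(1+\varepsilon_ic_i)}=1,\qquad (y^8)^{(1-v)\prod_i(1+\varepsilon_ic_i)}=1.
\end{equation}
Suppose that $M$ is a faithful $\mathbb F_r[K]$-module on which $Z_K$ acts by scalars. The first identity holds in $M\rtimes K$ exactly when the $c_i$ never take the values $\varepsilon_i$ simultaneously. The second holds exactly when $v=1$ in $K$ whenever they do.

Apart from the conclusion $[w^2,x]=1$, conditions (G1) and (G2) are Boolean conditions on the values of finitely many words $f(\cdot)$ and $\rho(\cdot,\cdot)$. Let $\Sigma$ be the finite set consisting of:
\begin{itemize}
\item the identities $w_i^r=1$ and $[w_i,w_j]=1$, the latter on disjoint sets of variables, which together define $\A_r\W$;
\item the first identity in \eqref{tests}, for each sign pattern violating these Boolean conditions;
\item the second identity in \eqref{tests} with $v=[w^2,x]$, for each sign pattern satisfying the hypothesis of (G2).
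\end{itemize}
For a digraph $D$ on $\{1,\dots,m\}$, $m\ge1$, let $\ell_D$ be the identity
\begin{equation}\label{lD}
(y^8)^{\prod_i(1-x_i^4)\prod_{i\ne j}(1+\varepsilon_{ij}[x_i^2,[x_i,x_j]])}=1,
\end{equation}
where $\varepsilon_{ij}=1$ if $i\to j$ and $\varepsilon_{ij}=-1$ otherwise. All these identities hold in $\W$.

\begin{lemma}\label{meaning}
A linear group $(K,M)$ satisfies $\Sigma$ if and only if $K$ is graphic. In that case it satisfies $\ell_D$ if and only if $D$ is not an induced subgraph of $D(K)$. Each group $G_C$ satisfies $\Sigma$, and it satisfies $\ell_D$ if and only if $D$ is not an induced subgraph of $C$.
\end{lemma}
\begin{proof}
The first statement follows from the meaning of \eqref{tests}. If $f(x_i)=f(x_j)=1$, then $\Psi_K(x_i,x_j)=\rho(x_i,x_j)$. So $[x_i^2,[x_i,x_j]]$ is trivial exactly when $x_iN=x_jN$ or $x_iN\to x_jN$. Since $D$ has no opposite arcs, the pattern in \eqref{lD} describes exactly an induced copy of $D$.

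For $G_C$, split the base group into the two eigenspaces of $z$. The preceding argument applies to the $(-1)$-eigenspace, which is faithful. Every pattern we have used contains a sign $-1$, so every exponent annihilates the other eigenspace.
\end{proof}

Let $\mathcal F_\omega$ consist of all orientations of the claw $K_{1,3}$, all orientations of cycles, and all finite oriented paths not isomorphic to a subpath of $P_\omega$. Let $\V_\omega$ be the variety defined by
\begin{equation}\label{basis}
\Sigma\cup\{\ell_D:D\in\mathcal F_\omega\}.
\end{equation}
It contains $G_\omega$. Its linear groups are the graphic ones for which $D(K)$ is a disjoint union of subpaths of $P_\omega$.

For $k\ge1$, let $\U_k$ be defined by $\Sigma$ and the $\ell_D$ for which $D$ orients the claw, a cycle with at most $k+1$ vertices, or the path with $k+1$ vertices. This variety is finitely based. Its linear groups are the graphic ones for which $D(K)$ is a disjoint union of oriented paths with at most $k$ vertices.

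\section{Ambient varieties with the Specht property}\label{sec:ambient}

\subsection{Embedding linear groups}
Since $r$ is odd, we may work with complex characters. For a linear group $(K,M)$, let $\chi$ be an irreducible constituent of the Brauer character of $M$, and define $\chi'$ likewise for $(K',M')$. Suppose that $\alpha:F\to K$ is onto, that $\beta:F\to K'$ is a homomorphism, and that $\chi\alpha$ occurs in the character of $F$ on $M'$. Then $M$ is isomorphic to an $F$-submodule of $M'$, and so $(K,M)\preceq(K',M')$.

\begin{lemma}\label{twist}
Let $(K,M)$ and $(K',M')$ be linear groups, with $\alpha:F\to K$ onto and $\beta:F\to K'$ a homomorphism. Let $F/L=A$ be an elementary abelian $2$-group. Suppose that each element of $L^2$ acts on $M$ and on $M'$ as the same scalar $\pm1$. Suppose also that $K'$ has an elementary abelian subgroup $Y$, normalized by $\beta(F)$ and centralized by $\beta(L)$, with $Y\sigma_A\ne1$. Then $(K,M)\preceq(K',M')$.
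\end{lemma}
\begin{proof}
The subgroup $Y_0=Y\sigma_A$ is central in $\beta(F)Y$. As $M'$ is faithful, the character of $\beta(F)Y$ on $M'$ has an irreducible constituent $\psi$ that is nontrivial on $Y_0$. For a module homomorphism $\tau:T\to Y$, the formula $\beta_\tau(w)=\beta(w)\tau(\partial w)$ defines a homomorphism $F\to K'$.

Choose $\tau$ uniformly at random. If $w\notin L^2$, some coordinate of $\partial w$ is nonzero. Then $\tau(\partial w)$ is uniformly distributed on a subgroup containing $Y_0$, and $\psi\beta_\tau(w)$ has mean zero. If $w\in L^2$, then $\psi\beta_\tau(w)\overline{\chi\alpha(w)}=\psi(1)\chi(1)$. So the inner product $\langle\psi\beta_\tau,\chi\alpha\rangle$, computed on a common finite quotient of $F$, has mean $\psi(1)\chi(1)/|F:L^2|$. It is therefore positive for some $\tau$.
\end{proof}

The next lemma says that $\Psi$ is the only obstruction to embedding a linear group in a much larger one. Primed symbols refer to $K'$.

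\begin{lemma}\label{realize}
For every graphic linear group $(K,M)$ there is an integer $m$ with the following property. Let $(K',M')$ be a graphic linear group, and let $\iota:A_K\to A_{K'}$ be an injective homomorphism preserving $\Psi$. If
\[
B'(\bar N'\sigma_{\iota A_K}\sigma_U,\bar N')\ne0
\]
for some $U\le A_{K'}$ with $|U|\ge m$, then $(K,M)\preceq(K',M')$.
\end{lemma}
\begin{proof}
Put $A=A_K$. Choose an epimorphism $\alpha:F\to K$ such that $x_1,\dots,x_k$ map to a basis of $A$ and $x_{k+1},\dots,x_n$ map into $N$. Let $\pi:F\to A$ be the induced map, with kernel $L$. Choose $\beta:F\to K'$ lifting $\iota\pi$. We take $m=2n|A|+2(n+2)$.

\emph{The discrepancy between $\alpha$ and $\beta$.}
Split $T=T_0\oplus T_1$ after the first $k$ generators, so that $V=V_0\oplus T_1$. Regard $q\alpha+q'\beta$ as an invariant quadratic form on $V$. Apply Lemma~\ref{extend} to $\alpha$ and to $\beta$ on $\langle x_1,\dots,x_k\rangle$. Since $\iota$ preserves $\Psi$, the restriction to $V_0$ extends to a form $Q_0$ on $T_0$ with $\Psi_{Q_0}=0$. By self-injectivity, the pairing $V_0\times T_1\to S$ extends to $T_0\times T_1$. So $q\alpha+q'\beta$ extends to an invariant quadratic form $Q$ on $T$. Its associated form $h$ satisfies $h(t_i,t_i)=0$ for every $i$. For $i\le k$ this says $\Psi_{Q_0}=0$, and for $i>k$ it follows from Lemma~\ref{layer}.

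\emph{Hyperbolic pairs.}
Let $A$ act on $\bar N'$ through $\iota$, and let $h'$ be the $S$-valued form associated with $q'$. It is alternating by Lemma~\ref{layer}. Its reduction modulo $\Delta$ is $B'(v\sigma_A,w)$. Choose $v,w$ with $B'(v\sigma_A\sigma_U,w)\ne0$. The matrix $(B'(vg\sigma_A,wg'))_{g,g'\in U}$ represents a unit of $\F[U]$, so the reduction has rank at least $|U|$.

The orthogonal complement of the image of $\beta(L)$ is a submodule of codimension at most $n|A|$. On it the reduction has rank at least $2(n+2)$. Since $S$ is local, we can successively split off mutually orthogonal pairs $e_i,e_i^*$, for $0\le i\le n+1$, lying in this complement and satisfying $h'(e_i,e_i^*)=1$. One of $e_0$, $e_0^*$, $e_0+e_0^*$ has $q'=1$; call it $u$.

\emph{Correcting $\beta$.}
Define $\tau:T\to\bar N'$ by
\[
\tau(t_i)=e_i+\sum_{j<i}e_j^*\,h(t_j,t_i)+c_iu,
\]
where $c_i\in\F$ is chosen to make $q'\tau(t_i)=Q(t_i)$. The form $h'$ pulls back to $h$, so $q'\tau=Q$. Let $\beta_1(x_i)$ be $\beta(x_i)$ times a lift of $\tau(t_i)$. Then $\beta_1(w)\equiv\beta(w)\tau(\partial w)$ modulo $Z_{K'}$. By orthogonality, on $L$ we have
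\[
q'\beta_1=q'\beta+Q\partial=q\alpha.
\]
So $\alpha$ and $\beta_1$ give the same scalars on $L^2$.

Finally, choose $y\in\{e_{n+1},e_{n+1}+u\}$ with $q'(y)=0$. Let $Y$ be generated by the $\beta_1(F)$-conjugates of a lift of $y$. It is elementary abelian because $h'(y,y)=0$. It is centralized by $\beta_1(L)$, because $y$ is orthogonal to $\beta(L)$ and to $\tau(T)$. Also $h'(y\sigma_A,e_{n+1}^*)=\sigma_A\ne0$. Lemma~\ref{twist} now applies to $\beta_1$.
\end{proof}

\begin{proposition}\label{embed}
Let $(K,M)$ be a graphic linear group with $D(K)$ acyclic. Then $(K,M)\preceq(K',M')$ whenever $(K',M')$ is a graphic linear group, $D(K')$ is nonempty and acyclic, $D(K)$ is an induced subgraph of $D(K')$, and $|A_{K'}|$ is sufficiently large in terms of $(K,M)$.
\end{proposition}
\begin{proof}
Identify $E$ with a subset of $E'$. As $E'$ is independent, some functional $\lambda$ on $A_{K'}$ is zero on $E$ and one on $E'\setminus E$. Define $\iota$ using \eqref{split}. Let it be the identity on $E$, and let it embed the second factor in
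\[
\ker\lambda\cap\bigcap_{e\in E}\ker\Psi'(\cdot,e).
\]
This subspace has codimension at most $|E|+1$ and meets $\langle E\rangle$ trivially. The image of $\iota$ meets $E'$ only in $E$, so $\iota$ preserves $\Psi$.

Choose a subgroup $A_1=\iota A_K\times U$ of index four in $A_{K'}$. The functional $\sum_{e\in E'}\Psi'(\cdot,e)$ is nonzero, so it takes the value one at some $x\notin A_1$. Choose $y$ with $A_{K'}=A_1\times\langle x\rangle\times\langle y\rangle$, and lift $x,y$ to $K'$. Summing \eqref{four} over $g\in A_1$ gives
\[
B'(x^2\sigma_{A_1},[x,y])=\sum_{g\in A_{K'}}\Psi'(x,g)=1.
\]
Now apply Lemma~\ref{realize}.
\end{proof}

\subsection{Polynomial functions}
A function from a group to an $\F$-space has \emph{degree at most $d$} if its linear extension kills $\Delta^{d+1}$.

We recall Jennings' theorem \cite[Chapters 11--12]{DDMS}. For a finite $2$-group $P$, the subgroups $J_m=\prod_{i2^k\ge m}\gamma_i(P)^{2^k}$ form a central series with elementary abelian factors. Choose elements $g_l$, in order of nondecreasing weight, such that those of weight $m$ represent a basis of $J_m/J_{m+1}$. Each element of $P$ is uniquely $\prod_lg_l^{\xi_l}$ with $\xi_l\in\{0,1\}$. The ordered products of distinct factors $g_l-1$ of total weight at least $m$ form a basis of $\Delta^m$. The squarefree monomials in the coordinates $\xi_l$ are dual to these products. Hence a function has degree at most $d$ exactly when it is a polynomial of weighted degree at most $d$ in the $\xi_l$.

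\begin{theorem}[Blatter--Draisma--Rupniewski]\label{bdr}
Fix $d$ and $s$. Let $\Phi_j:W_j^d\to\F^3$, $j\ge1$, be polynomial maps of degree at most $s$, where the $W_j$ are finite-dimensional $\F$-spaces. Then there are $i<j$ and a linear map $\ell:W_i\to W_j$ with $\Phi_i=\Phi_j\circ(\ell,\dots,\ell)$.
\end{theorem}

This is the restriction theorem for polynomial generic representations \cite[Section 1]{BDR}. It is applied to the functor that sends $W$ to the space of maps $(W^*)^d\to\F^3$ of degree at most $s$. As in any well-quasi-order, some index $i$ works with infinitely many $j$.

\begin{lemma}\label{polyext}
Let $P$ be a finite group of class at most $c$ and exponent dividing eight, and let $H\le P$. Every homomorphism $H\to\mathbb Z/8$, written in binary digits, extends to a function $P\to\F^3$ of degree at most $16c$. If $H$ is elementary abelian, every quadratic form on $H$ also has an extension of degree at most $16c$.
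\end{lemma}
\begin{proof}
All weights are at most $4c$. Choose the $g_l$ so that those lying in $H$ represent bases of the groups $(H\cap J_m)J_{m+1}/J_{m+1}$. Then $H$ is given by the vanishing of the other coordinates. A homomorphism $\theta$ equals $\sum\xi_l\theta(g_l)$ on $H$. The $k$th binary digit of an integer $x\ge0$ is $\binom{x}{2^k}$ modulo two. So the three digits of $\theta$ are polynomials of degree at most four in the $\xi_l$. A quadratic form is a polynomial of degree at most two in them.
\end{proof}

\begin{lemma}\label{polywqo}
Let $\phi_j:P_j\to\F^3$, $j\ge1$, be functions of degree at most $d$ on finite $2$-groups. There are an index $i$, an epimorphism $\alpha:F\to P_i$ with $F$ free of finite rank, and $\delta>0$ with the following property. For infinitely many $j$, at least a fraction $\delta$ of the homomorphisms $\beta:F\to P_j$ satisfy $\phi_j\beta=\phi_i\alpha$.
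\end{lemma}
\begin{proof}
Identify $P_j$ with a vector space by its coordinates; the identity element becomes zero. The function $\Phi_j(y_1,\dots,y_d)=\phi_j(y_1\cdots y_d)$ has degree at most $d$ in each argument, so it is a polynomial of degree at most $d^2$. Theorem~\ref{bdr} gives an index $i$ and, for infinitely many $j$, a linear map $\ell_j:P_i\to P_j$ pulling $\Phi_j$ back to $\Phi_i$.

Let $F$ be free on the set $P_i$, of size $n$. Let $\alpha$ extend the identity map and let $\beta$ extend $\ell_j$. Then $\phi_j\beta$ and $\phi_i\alpha$ agree on positive words of length at most $d$. These words span $\F[F]/\Delta^{d+1}$, so the two functions are equal.

For the same reason, the condition $\phi_j\beta=\phi_i\alpha$ on $\beta\in P_j^n$ is a system of at most $3(n+1)^d$ equations of degree at most $d^2$. The indicator of its solution set is a nonzero polynomial function of degree at most $s=3(n+1)^dd^2$. Such a function is nonzero on at least a fraction $2^{-s}$ of the points.
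\end{proof}

\subsection{The Specht property of $\U_k$}

\begin{proposition}\label{wqo}
The linear groups in $\U_k$ are well-quasi-ordered by $\preceq$.
\end{proposition}
\begin{proof}
Let $(K_j,M_j)$ be an infinite sequence of them. We seek $i<j$ with $(K_i,M_i)\preceq(K_j,M_j)$. After passing to a subsequence, one of four cases holds.

\emph{Case 1: the classes of the $K_j$ are bounded.}
Each $\chi_j$ is induced from a linear character $\theta_j$ of a subgroup $H_j$, and its values are eighth roots of unity. Lemmas~\ref{polyext} and~\ref{polywqo} give $i<j$, an epimorphism $\alpha:F\to K_i$ and a homomorphism $\beta:F\to K_j$ such that $\theta_i\alpha$ and $\theta_j\beta$ agree on $\alpha^{-1}H_i\cap\beta^{-1}H_j$. By Mackey's formula, the characters of $F$ induced from $\theta_i\alpha$ and from $\theta_j\beta$ have a common constituent. The first is the irreducible character $\chi_i\alpha$, and the second is a summand of $\chi_j\beta$. This settles the case.

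In the remaining cases the classes tend to infinity.

\emph{Case 2: every $D(K_j)$ is nonempty.}
The class of $K_j$ is at most $\dim A_{K_j}+3$, so $|A_{K_j}|\to\infty$. The digraphs have only finitely many possible components. By Dickson's lemma we may assume that $D(K_1)$ is an induced subgraph of every $D(K_j)$. Proposition~\ref{embed} applies.

In the last two cases every $D(K_j)$ is empty, so $\Psi_{K_j}=0$ and $N_j=K_j^2$. Let $d_j$ be least with $B(\bar N_j\Delta^{d_j},\bar N_j)=0$.

\emph{Case 3: $d_j\to\infty$.}
There are $d_j-1$ elements $g_l\in A_{K_j}$ with $B(\bar N_j\prod_l(1+g_l),\bar N_j)\ne0$, and they are necessarily independent. For large $j$, map a basis of $A_{K_1}$ to some of them and let the rest generate $U$. Lemma~\ref{realize} applies.

\emph{Case 4: $d_j\le d$ for all $j$.}
Let $Y_j$ be the preimage in $N_j$ of $\bar N_j\Delta^{d+1}$. The formula $q(v+vg)=B(v,vg)$ shows that $q$ vanishes on $Y_j$. So $Y_j$ is elementary abelian and central in $N_j$, and $q$ factors through $N_j/Y_j$. The group $K_j/Y_j$ has class at most $d+2$. By Lemma~\ref{polyext}, $q$ extends to a function of bounded degree on $K_j$.

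Lemma~\ref{polywqo} now gives $i$, an epimorphism $\alpha:F\to K_i$ with $F$ of rank $n$, and $\delta>0$. For infinitely many $j$, at least a fraction $\delta$ of the homomorphisms $\beta:F\to K_j$ satisfy $q\beta=q\alpha$ on $F^2$.

Let $m=m_j$ be largest with $Y_j\Delta^m\ne1$. Since the classes tend to infinity, so does $m_j$. For a suitable $y\in Y_j$ and a suitable functional $\nu$ on $Y_j$,
\[
(g_1,\dots,g_m)\longmapsto\nu\bigl(y(1+g_1)\cdots(1+g_m)\bigr)
\]
is a nonzero alternating multilinear form on $A_{K_j}$. For any nonzero alternating form in $s$ arguments, the vectors whose insertion gives zero form a subspace of codimension at least $s$. So inserting $n$ random vectors gives zero with probability less than $2^{n-m}$. Once $2^{n-m}<\delta$, some $\beta$ satisfies both $q\beta=q\alpha$ on $F^2$ and $Y_j\prod_l(1+\beta x_l)\ne1$. Apply Lemma~\ref{twist} with $L=F^2$.
\end{proof}

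\begin{theorem}\label{specht}
Each $\U_k$ is Specht.
\end{theorem}
\begin{proof}
Take a descending chain of subvarieties. Their intersections with $\W$ stabilize, because $\W$ is Specht. Their classes of linear groups are downward closed under $\preceq$, so these stabilize by Proposition~\ref{wqo}. By Lemma~\ref{generate} the chain itself stabilizes. As $\U_k$ is finitely based, so is each of its subvarieties.
\end{proof}

\section{Proper subvarieties}\label{sec:proper}

\begin{lemma}\label{Wgen}
The variety $\W$ is generated by $K_\omega$ together with the finite thin groups on which $f$ and $\rho$ vanish.
\end{lemma}
\begin{proof}
Let $P$ be a relatively free group of finite rank in $\W$, and let $1\ne w\in P$. We show that $w$ survives in one of the listed groups. If $w\notin Z_P$, it survives in $P/Z_P$. Otherwise choose a homomorphism $\lambda:Z_P\to\F$ with $\lambda(w)=1$.

By Lemma~\ref{extend} and \eqref{four}, the functions $f$ and $\rho$ of $P/\ker\lambda$ are obtained from some $\Psi_Q$ on $P/P^2$. This function is linear in its first argument and vanishes when the second is $1$. It is therefore a sum of functions $\psi(x)\delta_{y,g}$, where $\psi$ is linear and $\psi(g)=1$.

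Each summand is the pullback of $\Psi_{P_\omega}$ along a homomorphism $\beta:P\to K_\omega$. To obtain $\beta$, send $g$ to $e_0$, send a basis of $\ker\psi$ to products $e_{4i}e_{4i+2}$ with distinct $i\ge1$, and lift. Add to $\lambda$ the restrictions of all these $\beta$ to $Z_P$, and call the sum $\lambda_0$. Then $f$ and $\rho$ vanish on $P/\ker\lambda_0$. Either some $\beta(w)\ne1$, or $\lambda_0(w)=1$.
\end{proof}

\begin{proposition}\label{cofinal}
A subvariety $\X$ of $\V_\omega$ that lies in no $\U_k$ is equal to $\V_\omega$.
\end{proposition}
\begin{proof}
By Lemma~\ref{generate}, $\X$ contains linear groups whose digraphs have arbitrarily long components. These components are subpaths of $P_\omega$. By uniform recurrence, any finite disjoint union of subpaths of $P_\omega$ is an induced subgraph of every sufficiently long subpath. So Proposition~\ref{embed} shows that $\X$ contains every linear group of $\V_\omega$.

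Let $H$ be a finite subgroup of $K_\omega$, or a finite thin group with $f=\rho=0$. It is a subdirect product of the groups $H/C_H(M)$, where $M$ runs over the irreducible $\mathbb F_r[H]$-modules. The corresponding linear groups lie in $\V_\omega$. In the first case they are sections of $G_\omega$, and in the second they are graphic with empty digraph. Hence $H\in\X$. Lemma~\ref{Wgen} gives $\W\subseteq\X$, and Lemma~\ref{generate} gives $\X=\V_\omega$.
\end{proof}

\section{Non-finite basability}\label{sec:nfb}

\subsection{The varieties $\V_\omega$}

\begin{theorem}\label{nfb}
The variety $\V_\omega$ has no finite basis.
\end{theorem}
\begin{proof}
Otherwise, for some $n\ge3$, it is defined by $\Sigma$ and those $\ell_D$ in \eqref{basis} for which $D$ has at most $n$ vertices. By recurrence there is $m>n$ with $\omega(i+m)=\omega(i)$ for $0\le i<n$. Identify $e_0$ with $e_m$ in the subpath between them, obtaining an oriented cycle $C$. Every induced subgraph of $C$ with at most $n$ vertices is a disjoint union of subpaths of $P_\omega$, so it is not in $\mathcal F_\omega$. By Lemma~\ref{meaning}, $G_C$ satisfies the supposed basis but not $\ell_C$. This is a contradiction.
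\end{proof}

\subsection{Derived length three}
This subsection is independent of the preceding sections. Fix a prime $p$. For $m\ge2$, list the $pm$ pairs $(i_l,j_l)$ consisting of $p-1$ copies of $(i,i)$ and one copy of $(i,i+1)$, for each $i\in\mathbb Z/m$. Define group words
\[
t_l=[y_l,y_l',a_{i_l}^{p^2},b_{j_l}^{p}],\qquad
W_m=\bigl[\,[[s_1,s_2],[s_3,s_4]],\,t_1,\dots,t_{pm}\bigr].
\]

Fix $n\ge2$ and work first in $\Fp[x_{ij}:1\le i,j\le n]$. For vectors $a,b\in\Fp^n$ let $x(a,b)$ be the linear form $a^{\mathsf T}(x_{ij})\,b$. For families $\mathbf a=(a_i)$ and $\mathbf b=(b_j)$ of $m$ vectors each, put
\[
c_m(\mathbf a,\mathbf b)=\prod_{l=1}^{pm}x(a_{i_l},b_{j_l}).
\]
Let $J$ be the ideal generated by the $x_{ij}^p$ and all $c_m(\mathbf a,\mathbf b)$ with $m\ge2$ and $m\ne n$.

\begin{lemma}\label{det}
The monomial $c=\prod_{i\in\mathbb Z/n}x_{ii}^{p-1}x_{i,i+1}$ does not lie in $J$.
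\end{lemma}
\begin{proof}
Let $X$ be a generic $n\times n$ matrix, and let $x_{ij}$ act as $\partial/\partial X_{ij}$. Over the integers,
\[
x_{ij}\cdot(\det X)^p=p\,(\det X)^{p-1}\cof_{ij},
\]
where $\cof_{ij}$ is the cofactor. So $g\mapsto p^{-1}\bigl(g\cdot(\det X)^p\bigr)(0)$ is integer valued on $\mathbb Z[x_{ij}]$. Let $\varphi$ be its reduction modulo $p$. It is supported in degree $pn$.

If only the variables $X_{ii}$ and $X_{i,i+1}$ are retained, then $\det X=\prod X_{ii}\pm\prod X_{i,i+1}$. Hence $\varphi(c)=\pm((p-1)!)^n\ne0$. It remains to show that $\varphi(J)=0$.

We have $p^{-1}x_{ij}^p\cdot(\det X)^p=(p-1)!\,\cof_{ij}^p$. Modulo $p$ this polynomial has zero derivatives and zero constant term. So $\varphi$ kills all multiples of $x_{ij}^p$.

For $m\ne n$, the element $c_m(\mathbf a,\mathbf b)$ is killed by $\varphi$ for degree reasons. To handle its multiples, it suffices to show that it annihilates $g=(\det X)^{p-1}\cof_{ij}$ modulo $p$. Let $Y$ be a generic $m\times m$ matrix. Up to a nonzero scalar, $c_m(\mathbf a,\mathbf b)\cdot g$ is the coefficient of $\prod_kY_{kk}^{p-1}Y_{k,k+1}$ in
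\[
g\Bigl(X+\sum_{k,l}Y_{kl}\,a_kb_l^{\mathsf T}\Bigr).
\]
By Laplace expansion and the Cauchy--Binet formula, each minor of the displayed matrix is an $\Fp[X]$-combination of minors of $Y$. Now $g$ is, up to sign, a product of $p$ minors. The only product of $p$ minors of $Y$ that has degree $pm$ is $(\det Y)^p$, in which all exponents are divisible by $p$. So the coefficient is zero.
\end{proof}

\begin{theorem}\label{three}
For each $n\ge2$ there is a finite group in
\[
\mathfrak Y_p=\A_p\bigl(\A_p\A_{p^3}\cap\mathfrak N_{p^2+p+2}\bigr)
\]
that satisfies $W_m=1$ for every $m\ge2$ except $m=n$. Hence the subvariety of $\mathfrak Y_p$ defined by all the identities $W_m=1$ has no finite basis.
\end{theorem}
\begin{proof}
Let $R$ be the quotient of $\Fp[\xi_1,\dots,\xi_{pn},\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n]$ by all monomials of degree greater than $1$ in the $\xi_l$, greater than $p^2$ in the $\eta_i$, or greater than $p$ in the $\zeta_j$. Let $\mathfrak m$ be its maximal ideal, and let $H=R\rtimes(1+\mathfrak m)$, with the units acting by multiplication. The group $1+\mathfrak m$ has exponent dividing $p^3$. Also $\gamma_{i+1}(H)\le\mathfrak m^i$ and $\mathfrak m^{p^2+p+2}=0$. Thus $H\in\A_p\A_{p^3}\cap\mathfrak N_{p^2+p+2}$. The span $\Gamma\le R$ of the monomials $\xi_l\eta_i^{p^2}\zeta_j^p$ is central in $H$.

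Let $a,b\in H$ have multiplicative parts $1+\mu$ and $1+\mu'$, and let $u=[y,y']\in\mathfrak m$. Since the Frobenius map is additive,
\begin{equation}\label{pure}
[y,y',a^{p^2},b^p]=u\,\mu^{p^2}\mu'^{\,p}
=\Bigl(\sum_l\bar u(l)\xi_l\Bigr)\Bigl(\sum_i\bar a(i)\eta_i^{p^2}\Bigr)\Bigl(\sum_j\bar b(j)\zeta_j^p\Bigr).
\end{equation}
Here $\bar u(l)$, $\bar a(i)$ and $\bar b(j)$ are the coefficients of $\xi_l$ in $u$, of $\eta_i$ in $\mu$, and of $\zeta_j$ in $\mu'$.

Put $\Lambda=(\Fp[x_{ij}]/J)[\epsilon_1,\dots,\epsilon_{pn}]/(\epsilon_l^p)$ and $\Exp(g)=\sum_{k<p}g^k/k!$. If $\epsilon$ and $x$ are linear forms in the $\epsilon_l$ and the $x_{ij}$ respectively, then $\epsilon^p=x^p=0$. So $\Exp(\epsilon x)$ converts sums into products in each of $\epsilon$ and $x$. We may therefore let $\Gamma$ act on $\Lambda$, with $\xi_l\eta_i^{p^2}\zeta_j^p$ acting as multiplication by $\Exp(\epsilon_lx_{ij})$. The element \eqref{pure} then acts as multiplication by
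\[
\Exp\Bigl(x(\bar a,\bar b)\sum_l\bar u(l)\epsilon_l\Bigr).
\]
Let $M=\Lambda\otimes_{\Fp[\Gamma]}\Fp[H]$. Then $M\rtimes H\in\mathfrak Y_p$. As $\Gamma$ is central, it acts on each coset summand of $M$ just as on $\Lambda$.

In $M\rtimes H$ the word $[[s_1,s_2],[s_3,s_4]]$ takes its values in $M$. Commutation with $t_l$ multiplies each summand by a multiple of $x(\bar a_{i_l},\bar b_{j_l})$. So the commutations in $W_m$ multiply by a multiple of $c_m(\bar{\mathbf a},\bar{\mathbf b})$, which is zero in $\Lambda$ for $m\ne n$.

For $m=n$, let $y_l$ be the translation $1\in R$, and take the units $y_l'=1+\xi_l$, $a_i=1+\eta_i$ and $b_j=1+\zeta_j$. The multiplier is a unit times $\epsilon_1\cdots\epsilon_{pn}c$, which is nonzero by Lemma~\ref{det}. Take $s_1=1\otimes1\in M$, $s_2=y_1'$, $s_3=y_1$ and $s_4=y_1'$. With $h=[s_3,s_4]$, the initial value is $1\otimes(s_2-1)(h-1)$. The elements $1$, $s_2$, $h$, $s_2h$ lie in distinct cosets of $\Gamma$, so this value has a component equal to $1$. Thus $W_n\ne1$.

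A finite basis of the subvariety would follow from the identities of $\mathfrak Y_p$ and finitely many $W_m$. The group just constructed rules this out for large $n$.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{theorem}\label{main}
Let $r$ be an odd prime and let $\omega:\mathbb Z\to\{0,1\}$ be uniformly recurrent. Then the countable group
\[
G_\omega=C_r\wr K_\omega
\]
generates a limit variety, and \eqref{basis} is a basis of its identities. This variety is locally finite, has derived length at most four, and has exponent dividing $8r$. The sequences
\[
\omega_\theta(i)=\lfloor(i+1)\theta\rfloor-\lfloor i\theta\rfloor,\qquad 0\le\theta\le\tfrac12,
\]
give pairwise distinct varieties. In particular, there are exactly $2^{\aleph_0}$ locally finite soluble limit varieties of exponent dividing $24$.
\end{theorem}
\begin{proof}
By Lemma~\ref{meaning}, $G_\omega$ lies in $\V_\omega$ and in no $\U_k$. Proposition~\ref{cofinal} gives $\var(G_\omega)=\V_\omega$. The same proposition places each proper subvariety in some $\U_k$, where it is finitely based by Theorem~\ref{specht}. The variety $\V_\omega$ itself is not finitely based, by Theorem~\ref{nfb}. The structural assertions follow from $\V_\omega\subseteq\A_r\W$.

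The sequence $\omega_\theta$ is periodic for rational $\theta$ and Sturmian for irrational $\theta$, so it is uniformly recurrent. By Lemma~\ref{meaning}, the variety determines the finite subpaths of $P_{\omega_\theta}$ up to isomorphism. In a subpath with $m$ arcs, the number of arcs in the less frequent direction differs from $m\theta$ by less than one. Hence the variety determines $\theta$. For the last statement take $r=3$, and note that there are at most $2^{\aleph_0}$ varieties of groups.
\end{proof}

\begin{theorem}
For every prime $p$ there is a limit variety of locally finite abelian-by-nilpotent groups that has exponent dividing $p^5$ and derived length exactly three. No limit variety has smaller derived length.
\end{theorem}
\begin{proof}
By Theorem~\ref{three} and Zorn's lemma, $\mathfrak Y_p$ contains a limit variety. All groups in $\mathfrak Y_p$ are abelian-by-nilpotent, of exponent dividing $p^5$ and derived length at most three; in particular they are locally finite. Every metabelian variety is finitely based \cite{Cohen}.
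\end{proof}

\end{document}
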